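# The Chayet–Garibaldi algebra of an arbitrary group of type $E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realise the Chayet–Garibaldi algebra of every group of type $E_6$, inner or outer, inside its Tits algebra of degree 27, with a three-term product formula. The model exists over every ring containing $1/2$, and its automorphism group scheme is that of the group. We also determine all invariant products on the 650-dimensional representation, and their automorphism groups, for all forms in characteristic different from 2 and 3. This removes the hypotheses of inner type, trivial Tits algebras and large characteristic from theorems of Desmet.

## 1. Introduction

Base rings are commutative and contain $1/2$. We write $a\bullet b=\frac12(ab+ba)$.

Let $G$ be a simply connected semisimple group scheme of type $E_6$ over $R$, with Lie algebra $\mathfrak g$. Let $\kappa$ be the invariant form on $\mathfrak g$ for which coroots have square length 2. Put
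$$S_{X,Y}=\operatorname{ad}X\bullet\operatorname{ad}Y+\kappa(X,\cdot)Y+\kappa(Y,\cdot)X .$$
The *Chayet–Garibaldi algebra* $A(\mathfrak g)$ is the span of these operators on $\mathfrak g$, with product
$$S_{X,X}\diamond S_{Y,Y}=S_{X,[Y,[Y,X]]}+S_{Y,[X,[X,Y]]}+S_{[X,Y],[X,Y]}+2\kappa(X,Y)S_{X,Y}. \tag{1}$$
This is the algebra of [CG], normalised as in [DMO].

### Known results

Chayet and Garibaldi work over a field of characteristic $0$ or $>13$. They embed $A(\mathfrak g)$ linearly in the endomorphism ring of the 27-dimensional representation, when that representation exists [CG, Prop. 10.5].

In the same characteristics, Desmet computed the resulting product for groups **of inner type with trivial Tits algebras** [D1, Thm. 4.20]. He asked whether his model extends to type ${}^2E_6$ [D1, §2.2]. Using [GG], he also found the automorphism groups of $A(\mathfrak g)$ and of the commutative invariant products on the 650-dimensional representation [D1, §5].

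Types $G_2$, $F_4$ and all forms of $E_7$ are treated in [D2, D3]. De Medts and Olyslager [DMO] extend the definition to centreless Lie algebras with a nondegenerate invariant form in characteristic $\neq2$, and realise the algebra inside an affine vertex algebra; see also [DO]. To my knowledge, no model of degree 27 was known for the remaining forms of $E_6$.

### New results

Let $B$ be the Tits algebra of $G$ attached to its 27-dimensional representations. It is an Azumaya algebra of degree 27 over a quadratic étale $R$-algebra $K$. It has a unitary involution $\tau$, and $\mathfrak g$ lies in its skew-hermitian part. Although the cubic norm need not be defined over $R$, it induces a commutative product $\times$ on $B$ that always is (§2). Define
$$\mathcal A(G)=\{a\in B:\ \tau(a)=a,\ \ a\times1-a\in R\cdot 1\},$$
$$\boxed{\,a*b=3\,a\bullet b+(a\bullet b)\times 1-a\times b.\,}$$

**Theorem A.** Let $G$ be any simply connected group of type $E_6$ over a ring $R$ containing $1/2$.

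1. $\mathcal A(G)$ is projective of rank 651, and its formation commutes with base change. It is spanned by the squares $X^2$ with $X\in\mathfrak g$, and it is closed under $*$.
2. The rule $X\bullet Y\mapsto 2S_{X,Y}$ defines a surjective equivariant homomorphism $(\mathcal A(G),*)\to (A(\mathfrak g),\diamond)$. If $3\in R^\times$, it is an isomorphism.
3. Over a field of characteristic 3, its kernel is $R\cdot1$. Moreover, the quotient of $\mathcal A(G)$ by the radical of the form $\operatorname{Trd}(ab)$ is the Chayet–Garibaldi algebra of the 77-dimensional Lie algebra $\mathfrak g/\operatorname{rad}\kappa$. This quotient has dimension 573.

**Theorem B.** Over every such $R$, the map $\mathbf{Aut}(G)\to\mathbf{Aut}(\mathcal A(G),*)$ is an isomorphism of group schemes. Hence $G\mapsto\mathcal A(G)$ is an equivalence from the groupoid of simply connected $R$-groups of type $E_6$ to the groupoid of twisted forms of the split algebra.

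When $3\in R^\times$, let $V\subset\mathcal A(G)$ be the submodule of trace zero elements. Let $\operatorname{pr}$ be the orthogonal projection onto $V$ from the hermitian elements of $B$.

**Theorem C.** Let $R=k$ be a field of characteristic $\ne2,3$. Every $G$-equivariant bilinear product on $V$ is uniquely of the form
$$m(a,b)=\operatorname{pr}\big(\xi\, ab+\bar\xi\, ba+z\,a\times b\big),\qquad \xi\in K,\ z\in k .$$
Suppose $m\ne0$. If $m$ is commutative or anticommutative, then $\mathbf{Aut}(V,m)\cong\mathbf{Aut}(G)$. Otherwise $\mathbf{Aut}(V,m)=G^{\rm ad}$.

Theorem C extends [D1, Thm. 5.2]. It also corrects [D1, Rem. 5.3], which gives $G^{\rm ad}$ for every noncommutative product.

The hypothesis $1/2\in R$ is inherent in the construction: in characteristic 2, the operator $S_{X,X}=(\operatorname{ad}X)^2$ is just an inner derivation.

The idea of passing to the Tits algebra comes from the treatment of $E_7$ in [Ga, D3].

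## 2. The cross product on the Tits algebra

### The split case

Let $\Lambda=\mathbb Z[1/2]$ and $W=M_3(\Lambda)^3$, with the norm of the split Albert algebra,
$$N(x_1,x_2,x_3)=\det x_1+\det x_2+\det x_3-\operatorname{tr}(x_1x_2x_3).$$
Its isometry group scheme $G_0$ is split simply connected of type $E_6$ [GPR]. Use the 27 standard coordinates to identify $\operatorname{End}(W)$ with $\mathsf M=M_{27}(\Lambda)$.

The map $\vartheta(g)=(g^\top)^{-1}$ is an outer automorphism of $G_0$. Indeed, this holds for the adjoint with respect to the Albert trace form [SV, §7.3], and that form differs from the dot product by the norm isometry $(x_1,x_2,x_3)\mapsto(x_1^\top,x_3^\top,x_2^\top)$. Thus
$$\Gamma:=\mathbf{Aut}(G_0)=G_0^{\rm ad}\rtimes\langle\vartheta\rangle .$$
Let $\Gamma$ act on $\mathsf M$, with $G_0^{\rm ad}$ acting by conjugation and $\vartheta$ by transposition.

Put $d_{ijk}=\partial_i\partial_j\partial_kN$ and define
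$$(a\times b)_{ij}=\sum_{k,l,m,n}d_{ikl}\,d_{jmn}\,a_{mk}\,b_{nl}.$$
Equivalently,
$$\operatorname{Tr}((a\times b)c)=\langle d,(a\otimes b\otimes c)d\rangle .$$
This expression is symmetric in $a,b,c$. The group $G_0$ fixes both $d$ and $\langle d,\cdot\rangle$, so $\times$ is $\Gamma$-equivariant. For the same reason, every $X\in\operatorname{Lie}G_0$ satisfies
$$\begin{aligned}(Xa)\times b+a\times(Xb)+(a\times b)X&=0,\\ (aX)\times b+a\times(bX)+X(a\times b)&=0.\end{aligned}$$
Write $\Delta(a)=a\times1$. Taking $a=1$ in the second identity, and then $a=X$ in the first, gives
$$\begin{aligned}X\times b&=-\Delta(bX)-X\Delta(b),\\ X^2\times b&=\Delta(XbX)+X\Delta(Xb)+\Delta(bX)X+X\Delta(b)X.\end{aligned}\tag{2}$$

### Twisting

Give $B_0=\mathsf M\oplus\mathsf M$ the involution $\tau(a,b)=(b^\top,a^\top)$ and the componentwise product $\times$. Embed $G_0$ in its unitary group by $g\mapsto(g,\vartheta(g))$. Let $G_0^{\rm ad}$ act by conjugation, and let $\vartheta$ exchange the two factors. All these structures are $\Gamma$-equivariant.

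For arbitrary $G$, twist them by the étale locally trivial $\Gamma$-torsor $\mathbf{Isom}(G_0,G)$. We obtain $(B,\tau,\times)$, with centre $K$, and an embedding of $G$ in the unitary group of $(B,\tau)$. The map $G_K\to\mathbf{GL}_1(B)$ is locally a 27-dimensional representation, so $B$ is the Tits algebra in the sense of [KMRT, §27].

The hermitian elements of $B_0$ are the pairs $(a,a^\top)$. The first projection identifies them $\Gamma$-equivariantly with $\mathsf M$, and respects $\bullet$, $\times$ and traces. **By descent, it suffices to prove the theorems for $G_0$, working in $\mathsf M$.** From now on $\mathfrak g=\operatorname{Lie}G_0$.

### Weights

Let $Q\subset P$ be the root and weight lattices of the diagonal maximal torus, and let $\mathfrak h$ be its Lie algebra. Roots have square length 2, and $P$ has determinant $1/3$ and minimal square length $4/3$. Weight spaces always refer to the torus. Fix a Chevalley basis, with root vectors $X_\alpha$ and coroots $H_\alpha=[X_\alpha,X_{-\alpha}]$, and put $\mathfrak h_\alpha=\ker\alpha\subset\mathfrak h$. We use the following standard facts.

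**(W1)** The coordinate vectors $v_\lambda$ of $W$ have 27 distinct minuscule weights, of square length $4/3$. Two distinct weights have inner product $1/3$ or $-2/3$. In the second case we call them *adjacent*; they then lie in a unique *triple* of weights with sum zero. Each weight lies in five triples, and the adjacency graph is connected. We have $d_{\lambda\mu\nu}=\pm1$ on triples and $0$ otherwise. Let $e_{\lambda\mu}$ denote the matrix units.

**(W2)** Call a vector of $Q$ *long* if its square length is 4. The 270 long vectors form one Weyl orbit. Each is a sum of two orthogonal roots, and is uniquely of the form $\lambda-\mu$ with $\lambda,\mu$ adjacent. On the weights of $W$, the function $(\lambda-\mu,\cdot)$ equals $2$ at $\lambda$, equals $-2$ at $\mu$, and otherwise takes values in $\{0,\pm1\}$.

**(W3)** For each root $\alpha$, six weights $\mu$ satisfy $(\mu,\alpha)=-1$. For these $X_\alpha v_\mu=\pm v_{\mu+\alpha}$, and $X_\alpha$ kills the other $v_\mu$. Consequently:

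- $H_\alpha\bullet X_\alpha=0$ and $2X_\alpha\bullet X_{-\alpha}=H_\alpha^2$;
- $X_\alpha X_\beta=X_\beta X_\alpha=\pm e_{\lambda\mu}$ if $\alpha+\beta=\lambda-\mu$ is long;
- $X_\alpha\bullet X_\beta\ne0$ if $\alpha+\beta$ is a root.

**(W4)** Any two roots are orthogonal to a common root. Indeed, the subsystems $A_1$, $2A_1$, $A_2$ have orthogonal subsystems $A_5$, $A_3$, $2A_2$. In particular, every root is one of three mutually orthogonal roots.

**(W5)** A symmetric bilinear form $f$ on $Q$, with values in a $\Lambda$-module, is zero if $f(\alpha,\alpha)=0$ for all roots. To see this, evaluate on sums of simple roots along paths in the Dynkin diagram and induct on the length. Equivalently, the $H_\alpha^2$ span $\operatorname{Sym}^2\mathfrak h$.

**(W6)** Suppose that elements $c_\alpha$ of an abelian group satisfy $c_{\alpha+\beta}=c_\alpha c_\beta$ whenever $\alpha,\beta,\alpha+\beta$ are roots. Then $c$ extends to a homomorphism on $Q$. Indeed, $c_\beta=c_{\alpha+\beta}c_{-\alpha}$ gives $c_{-\alpha}=c_\alpha^{-1}$, and one inducts on height.

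## 3. The key identity

Over $\mathbb Q$, define the equivariant map $\pi:\mathsf M\to\mathfrak g$ by $\kappa(\pi(a),X)=\operatorname{Tr}(aX)$. It is defined over $\mathbb Z[1/6]$, because $\kappa$ has determinant $\pm3$. We identify scalars with scalar matrices.

**Lemma 1.** Over $\mathbb Q$, the following hold for $X,Y\in\mathfrak g$ and $a\in\mathsf M$.

1. $\operatorname{Tr}X^2=6\kappa(X,X)$, $\operatorname{Tr}(XY^2)=0$, and $\operatorname{Tr}X^4=3\kappa(X,X)^2$.
2. $\pi(XY^2)=\pi(Y^2X)=\kappa(Y,Y)X+S_{Y,Y}X$.
3. $\Delta(a)=a+\frac13\operatorname{Tr}a-\pi(a)$.

Parts 1 and 3 are forms of classical identities; compare [Cv, Ch. 18].

*Proof.* (1) The basic invariants of $E_6$ have degrees $2,5,6,8,9,12$. So $\operatorname{Tr}X^3=0$, and polarising gives $\operatorname{Tr}(XY^2)=0$. Also $\operatorname{Tr}X^2$ and $\operatorname{Tr}X^4$ are multiples of $\kappa(X,X)$ and $\kappa(X,X)^2$. Both traces equal 12 at $X=H_\alpha$, which fixes the constants.

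(2) Polarising the quartic identity, and applying the quadratic one to $[X,Y]$, gives
$$\begin{aligned}4\operatorname{Tr}(X^2Y^2)+2\operatorname{Tr}(XYXY)&=6\kappa(X,X)\kappa(Y,Y)+12\kappa(X,Y)^2,\\ 2\operatorname{Tr}(X^2Y^2)-2\operatorname{Tr}(XYXY)&=6\kappa([Y,[Y,X]],X).\end{aligned}$$
Adding these yields
$$\operatorname{Tr}(X^2Y^2)=\kappa(X,X)\kappa(Y,Y)+\kappa(S_{Y,Y}X,X).$$
The form $(X,X')\mapsto\operatorname{Tr}(XX'Y^2)$ is symmetric, since $\operatorname{Tr}([X,X']Y^2)=0$. The operator $S_{Y,Y}$ is self-adjoint. Polarising in $X$ proves the claim.

(3) The module $\mathsf M$ is the sum of absolutely irreducible modules of dimensions $1,78,650$. Their zero weight spaces have dimensions $1,6,20$. The map $\Delta$ acts on each summand by a scalar.

By (W1), $\Delta$ acts on diagonal matrices as the adjacency operator of a 10-regular graph. So $\Delta(1)=10$, and $\Delta$ has trace zero on diagonal matrices. Taking $b=1$ in the first line of (2) gives $\Delta(X)=-5X$. The third scalar $s$ therefore satisfies $10-30+20s=0$, so $s=1$.

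By part 1, $\pi$ is $6$ on $\mathfrak g$ and $0$ on the other two summands. Hence the right side of the claimed formula also acts by $10,-5,1$. ∎

**Proposition 2.** Over any $\Lambda$-algebra, all $X,Y\in\mathfrak g$ satisfy
$$X^2*Y^2=[X,[X,Y^2]]+2\,X\bullet S_{Y,Y}X. \tag{3}$$

The right side mirrors an expression for $\diamond$ used in [CG, §4] and [DMO, §2].

*Proof.* This is a polynomial identity with coefficients in $\Lambda$, so we may work over $\mathbb Q$. Put $b=Y^2$ and $Z=\kappa(Y,Y)X+S_{Y,Y}X$. Lemma 1 gives $\pi(b)=0$ and
$$\Delta(b)=b+2\kappa(Y,Y),\qquad\Delta(Xb)=Xb-Z,\qquad\Delta(bX)=bX-Z .$$
Substitute these in (2). The terms in $\kappa(Y,Y)$ cancel, leaving
$$X^2\times b=\Delta(XbX)+2X^2\bullet b+XbX-2X\bullet S_{Y,Y}X .$$
Let $c=X^2\bullet b-XbX=\frac12[X,[X,b]]$. The definition of $*$ now gives
$$X^2*b=c+\Delta(c)+2X\bullet S_{Y,Y}X .$$
We have $\operatorname{Tr}c=0$, and $\pi(c)=0$ by equivariance. Hence $\Delta(c)=c$. ∎

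## 4. Proof of Theorem A

Put
$$\mathcal A=\{a\in\mathsf M:\operatorname{Tr}(aX)=0\text{ for all }X\in\mathfrak g\}.$$
Since $G_0$ is a smooth closed subgroup of $\mathbf{GL}(W)$, its Lie algebra is a direct summand of $\mathsf M$. So $\mathcal A$ is a direct summand of rank $729-78=651$, and its formation commutes with base change. By Lemma 1(1), it contains every $X\bullet Y$ with $X,Y\in\mathfrak g$.

**Lemma 3.** Over a field $k$ of characteristic $\ne2$, the weight spaces of $\mathcal A$ are
$$\mathcal A_0\cong\operatorname{Sym}^2\mathfrak h,\qquad \mathcal A_\alpha=\mathfrak h_\alpha X_\alpha\cong\mathfrak h_\alpha,\qquad\mathcal A_{\lambda-\mu}=k\,e_{\lambda\mu},$$
where $\alpha$ is a root and $\lambda-\mu$ is long. A quadratic form $u\in\operatorname{Sym}^2\mathfrak h$ on $P\otimes k$ corresponds to the diagonal matrix with entries $u(\lambda)$.

Over any $\Lambda$-algebra, $\mathcal A$ is spanned by the squares $X^2$ with $X\in\mathfrak g$.

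*Proof.* Fix a root $\alpha$, and let $\mu_1,\dots,\mu_6$ be the weights with $(\mu_i,\alpha)=-1$. No two are adjacent, since the third weight of their triple would have inner product 2 with $\alpha$. Their Gram matrix $(\delta_{ij}+\frac13)$ has determinant 3, so they generate a sublattice of index 3 in $P$. The vector $3\alpha+\sum\mu_i$ has square length $18-36+18=0$, so it is zero. Thus $\alpha$ lies outside that sublattice, and $\alpha,\mu_1,\dots,\mu_6$ generate $P$.

For $J\in\mathfrak h_\alpha$, the six possibly nonzero entries of $J\bullet X_\alpha=JX_\alpha$ are $\pm\mu_i(J)$. So $J\mapsto JX_\alpha$ is injective.

Next let $f$ be a symmetric bilinear form on $P\otimes k$ with $f(\lambda,\lambda)=0$ for all 27 weights. Using triples, we see that $f$ vanishes on adjacent pairs. Put $f(\alpha,\alpha)=2s$. Since $\mu_i+\alpha$ is a weight, $f(\mu_i,\alpha)=-s$. For $i\ne j$, the weights $\mu_i$ and $\mu_j+\alpha$ are adjacent, so $f(\mu_i,\mu_j)=s$. Therefore
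$$0=f\Big(\mu_1,\,3\alpha+\sum\mu_j\Big)=-3s+5s .$$
So $s=0$ and $f=0$. Hence $\operatorname{Sym}^2\mathfrak h\to\mathsf M$ is injective.

Together with (W3), this shows that the span of the $X\bullet Y$ contains the listed spaces. Their dimensions add up to $21+72\cdot5+270=651$, which proves the first claim.

The cokernel of $\operatorname{Sym}^2\mathfrak g\to\mathcal A$ over $\Lambda$ is finitely generated and vanishes modulo every odd prime. So it is zero. ∎

**Part 1.** We have $\Delta(X^2)-X^2=2\kappa(X,X)$. So $\Delta(a)-a$ is a scalar for every $a\in\mathcal A$.

For the converse, first work over $\Lambda$. For $a\in\mathsf M$ and $X\in\mathfrak g$, the element $[X,\Delta(a)-a]=-[X,\pi(a)]$ lies in $\mathsf M\cap\mathfrak g_{\mathbb Q}=\mathfrak g$, and
$$\kappa([X,\Delta(a)-a],Y)=\operatorname{Tr}(a[X,Y]).$$
This identity persists over $R$, and $[\mathfrak g,\mathfrak g]=\mathfrak g$. So if $\Delta(a)-a$ is a scalar, then $a\in\mathcal A$. Thus $\mathcal A=\mathcal A(G_0)$. It is closed under $*$ by (3).

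**Part 2.** For $b\in\mathcal A$ over $\mathbb Z[1/6]$, define $\Phi_b\in\operatorname{End}\mathfrak g$ by
$$\Phi_bX=\pi(Xb)-\tfrac16\operatorname{Tr}(b)X .$$
Lemma 1 gives $\Phi_{X\bullet Y}=S_{X,Y}$. By Lemma 3, $\Phi$ is therefore defined over $\Lambda$, and hence over $R$. It is $\Gamma$-equivariant, with image $A(\mathfrak g)$.

Expanding (3) gives
$$\tfrac12\,X^2*Y^2=X\bullet[Y,[Y,X]]+Y\bullet[X,[X,Y]]+[X,Y]^2+2\kappa(X,Y)\,X\bullet Y .$$
Comparing with (1), we see that $2\Phi$ carries $*$ to $\diamond$.

Polarising (3) gives, for $b\in\mathcal A$,
$$(X\bullet Y)*b=\tfrac12\big([X,[Y,b]]+[Y,[X,b]]\big)+X\bullet\Phi_bY+Y\bullet\Phi_bX. \tag{4}$$
So $\ker\Phi$ is an ideal. This also confirms that (1) is well defined over any $R$.

Suppose $3\in R^\times$. Then $\mathsf M=\mathfrak g\perp\mathcal A$, so the trace form is nondegenerate on $\mathcal A$. If $\Phi_b=0$, then for all $X$,
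$$0=\kappa(\Phi_bX,X)=\operatorname{Tr}\big(X^2(b-\tfrac1{36}\operatorname{Tr}b)\big).$$
Hence $b=\frac1{36}\operatorname{Tr}b$. Taking traces gives $\operatorname{Tr}b=\frac34\operatorname{Tr}b$, so $b=0$.

**Part 3.** Let $R=k$ be a field of characteristic 3. The identity matrix lies in $\mathfrak h$ and spans $\operatorname{rad}\kappa$. Also $\mathfrak g\subset\mathcal A$, so $\mathfrak g$ is the radical of the trace form on $\mathcal A$. For $X\in\mathfrak g$ we have
$$\Phi_X=S_{1,X}=\kappa(X,\cdot)1.$$

Let $I$ be the set of $b\in\mathcal A$ such that $\Phi_b$ induces zero on $\mathfrak g/k1$. It contains $\mathfrak g$, and it is a sum of weight spaces. We check that $I=\mathfrak g$ weight by weight.

- For orthogonal roots, $\Phi_{X_\alpha X_\beta}X_{-\alpha}=X_\beta$. So $I$ has no long weights.
- For $J\in\mathfrak h_\alpha$ and $H\in\mathfrak h$, we have $\Phi_{JX_\alpha}H=\kappa(J,H)X_\alpha$. So $I_\alpha=kX_\alpha$.
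- The map $\operatorname{Sym}^2(\mathfrak h/k1)\to\operatorname{End}(\mathfrak h/k1)$ induced by $\Phi$ is injective, because $\kappa$ is nondegenerate on $\mathfrak h/k1$. So $I_0=1\cdot\mathfrak h=\mathfrak h$.

Hence $\mathcal A/\mathfrak g\cong A(\mathfrak g/k1)$, and $\ker\Phi=\operatorname{rad}\kappa=k1$. ∎

### Concrete forms of the model

**Without a splitting extension.** Let $G$ be arbitrary and $3\in R^\times$. Then $B$ is spanned over $K$ by the elements $X$ and $X^2$ with $X\in\operatorname{Lie}G$. The map $\pi$ is six times the orthogonal projection of $B$ onto $K\cdot\operatorname{Lie}G$. So Lemma 1(3) and (2) compute $\times$ directly over $R$.

**Trivial Tits algebras.** Over a field, such a group is a twist of $G_0$ by a torsor under $G_0\rtimes\langle\vartheta\rangle$ [GP]. Twisting $W\oplus W$ gives a $K$-module of rank 27 with a hermitian form $h$ and a cubic form $N$. Define $x\times y$ by $h(w,x\times y)=\partial_w\partial_x\partial_yN$. The hermitian operators are spanned by the $[x]=h(\cdot,x)x$, and the definition of $\times$ becomes
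$$[x]\times[y]=[x\times y].$$
This is the hermitian model asked for in [D1, §2.2].

**Desmet's normalisation.** The embedding $\sigma$ of [CG, D1] sends $2\Phi_a$ to $12a-\frac13\operatorname{Tr}a$. On $\mathcal A$ we have $1*b=3b$ and $\operatorname{Tr}(a*b)=12\operatorname{Tr}(ab)-\frac13\operatorname{Tr}a\operatorname{Tr}b$. So the product $\star$ of [D1] is
$$a\star b=\tfrac1{12}\,a*b+\tfrac1{36}\big(\operatorname{Tr}(a)b+\operatorname{Tr}(b)a-\operatorname{Tr}(ab)\big).$$

## 5. Proof of Theorem B

Let $k$ be algebraically closed of characteristic $p\ne2$. Write $\bar G=G_0^{\rm ad}$, with maximal torus $\bar T=\operatorname{Hom}(Q,\mathbb G_m)$.

We use Premet's theorem [Pr]. In type $E_6$, it says that an irreducible module with $p$-restricted highest weight has the same set of weights as the corresponding irreducible module in characteristic 0.

**Lemma 4.** Let $\bar G$ act by automorphisms on a finite-dimensional $k$-algebra $U$ whose weights include the roots. Assume:

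- (i) for every commutative $k$-algebra $C$, each automorphism of $U\otimes C$ that preserves all weight spaces comes from $\bar T(C)$;
- (ii) if $p>0$, every weight of $\operatorname{Der}U$ has square length less than $\frac43p^2$.

Then $\mathbf{Aut}(U)$ is smooth with identity component $\bar G$, and the conjugation map $\operatorname{Aut}(U)\to\Gamma(k)$ is injective.

*Proof.* The group $\bar G(k)$ is simple, so it acts faithfully. The kernel of the Lie algebra action is a $\bar T$-stable ideal meeting $\operatorname{Lie}\bar T$ trivially. It contains no $X_\alpha$, because $[X_\alpha,X_{-\alpha}]\neq0$. So $\bar G$ is a closed subgroup of $\mathbf{Aut}(U)$.

By (i) applied to the dual numbers, $\operatorname{Der}U/\operatorname{Lie}\bar G$ has no zero weight. Suppose it has a composition factor, with highest weight $\omega\in Q$. The fundamental weights have square length at least $4/3$ and positive inner products. So if $p>0$, (ii) forces $\omega$ to be $p$-restricted. Since $\omega\in Q$, the factor has weight zero, by Premet's theorem when $p>0$. This is a contradiction.

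Thus $\operatorname{Der}U=\operatorname{Lie}\bar G$, which proves the first claim. An automorphism centralising $\bar G$ lies in $\bar T(k)$ by (i). It is then central in $\bar G$, hence trivial. ∎

We verify the hypotheses for $\mathcal A$. Formula (4) gives
$$u*b=u(\gamma)\,b\qquad(u\in\mathcal A_0,\ b\in\mathcal A_\gamma,\ \gamma\text{ long}). \tag{5}$$
For $H,H'\in\mathfrak h$ and $J\in\mathfrak h_\alpha$, it gives
$$(HH')*(JX_\alpha)=\alpha(H)\alpha(H')\,JX_\alpha+\kappa(H,J)\,H'\bullet X_\alpha+\kappa(H',J)\,H\bullet X_\alpha. \tag{6}$$
For a root $\delta$ orthogonal to the roots $\alpha$ and $\beta$, it gives
$$(H_\delta X_\alpha)*(H_\delta X_\beta)=2X_\alpha\bullet X_\beta+\kappa(X_\alpha,X_\beta)H_\delta^2. \tag{7}$$

**Hypothesis (ii).** By (7), (W3) and (W4), the subalgebra generated by the root weight spaces contains every long weight space. It also contains $H_\alpha^2+H_\delta^2$ whenever $\alpha\perp\delta$. Using three mutually orthogonal roots, it contains every $H_\alpha^2$, and hence $\mathcal A_0$ by (W5). So the $\mathcal A_\alpha$ generate $\mathcal A$.

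A nonzero derivation of weight $\omega$ is therefore nonzero on some $\mathcal A_\alpha$. It follows that $(\omega,\omega)\le(2+\sqrt2)^2<12$, which proves (ii).

**Hypothesis (i).** Let $\varphi$ be an automorphism of $\mathcal A\otimes C$ preserving the weight spaces. For $u\in\mathcal A_0$, put $v=\varphi(u)-u$. We claim that $v*\mathcal A_\alpha=0$ for every root $\alpha$.

By (5), $v(\gamma)=0$ for all long $\gamma$. For orthogonal roots we get
$$2v(\alpha)+2v(\beta)=v(\alpha+\beta)+v(\alpha-\beta)=0 .$$
By (W4), $v$ vanishes on all roots. By (W5), it vanishes on their span in $P\otimes k$. If $p\ne3$, this span is the whole space, so $v=0$.

If $p=3$, the span is the hyperplane annihilated by $1\in\mathfrak h$. So $v=1\cdot H$ for some $H\in\mathfrak h\otimes C$, and (6) gives
$$v*(JX_\alpha)=\kappa(H,J)X_\alpha .$$
It suffices to treat $u=H_\alpha H_\beta$ with $\beta\ne\pm\alpha$. These elements span $\mathcal A_0$, because $H_\alpha^2=H_\alpha H_{\alpha+\beta}-H_\alpha H_\beta$ when $\alpha+\beta$ is a root.

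By (6), such a $u$ acts by a scalar on $\mathcal A_\alpha$ and on $\mathcal A_\beta$. So $\varphi(u)$ acts by the same scalars, and $H$ is orthogonal to $\mathfrak h_\alpha+\mathfrak h_\beta$. Nonzero vectors of $3P$ have square length at least 12, so $\alpha\pm\beta\notin3P$. Hence $\alpha$ and $\beta$ are not proportional on $\mathfrak h$, and $\mathfrak h_\alpha+\mathfrak h_\beta=\mathfrak h$. Thus $\kappa(H,\mathfrak h)=0$, which proves the claim.

By the claim, $\varphi$ commutes on each $\mathcal A_\alpha\cong\mathfrak h_\alpha$ with multiplication by $\mathcal A_0$. By (6), these multiplications include the operators $J\mapsto\kappa(H,J)H$ for $H\in\mathfrak h_\alpha$. A $k$-linear operator commuting with all of them has every non-isotropic $H$ as an eigenvector. Such $H$ are dense, so the operator is a scalar. Commutants are compatible with extension to $C$, so $\varphi$ acts on $\mathcal A_\alpha\otimes C$ by some $c_\alpha\in C^\times$.

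By (7) and (W3), $c_{\alpha+\beta}=c_\alpha c_\beta$ whenever $\alpha+\beta$ is a root. By (W6), $\varphi$ agrees with an element of $\bar T(C)$ on all the $\mathcal A_\alpha$. These generate $\mathcal A$, which proves (i).

**Conclusion.** The composite $\Gamma(k)\to\operatorname{Aut}(\mathcal A_k)\to\Gamma(k)$ is the identity. So Lemma 4 shows that $\Gamma\to\mathbf{Aut}(\mathcal A)$ is an isomorphism on every geometric fibre over $\Lambda$. Both schemes are finitely presented over $\Lambda$, and $\Gamma$ is flat. By the fibral isomorphism criterion [EGA, 17.9.5], the map is an isomorphism.

Twisting gives the statement for every $G$. Both groupoids in Theorem B are then equivalent to the groupoid of $\Gamma$-torsors over $R$. ∎

## 6. Proof of Theorem C

We may assume that $k$ is algebraically closed. Then $\mathsf M=k1\perp\mathfrak g\perp V$, and $V$ is irreducible because $p\ne2,3$ [Lü]. We have $V_\omega=\mathcal A_\omega$ for $\omega\neq0$. Writing $\xi=(x,y)$, the products in the theorem become
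$$m(a,b)=\operatorname{pr}(x\,ab+y\,ba+z\,a\times b).$$
Fix $(x,y,z)\ne0$.

**Step 1: the zero weight space.** For $u\in V_0$ and a triple $\{\lambda,\mu,\nu\}$, the definition of $\times$ gives
$$m(u,e_{\lambda\mu})=\big(xu(\lambda)+yu(\mu)+zu(\nu)\big)e_{\lambda\mu}. \tag{8}$$
We claim that $u=0$ if all these coefficients vanish.

Suppose $x+y+z\ne0$. Summing over cyclic orderings shows that $u$ has sum zero on each triple. Summing over the five triples through $\lambda$ gives $0=5u(\lambda)+(\Delta u)(\lambda)=6u(\lambda)$.

Suppose $x+y+z=0$. Then two of $x,y,z$ differ. Exchanging the corresponding weights shows that $u$ takes equal values on adjacent weights. So $u$ is a scalar matrix of trace zero. This proves the claim.

In particular $m\ne0$, so our products form a three-dimensional space. The form $\operatorname{Tr}(m(a,b)c)$ on $V$ is cyclically symmetric. Hence $m(V_\gamma,V_{-\gamma})\ne0$ for one long $\gamma$, and so for all long $\gamma$.

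**Step 2: there are no other products.** Since $V$ is irreducible, $V\otimes V$ is generated by the tensor $e_{\lambda\mu}\otimes e_{\mu\lambda}$ of a highest and a lowest weight vector. An equivariant product is determined by the image of this tensor. That image lies in $V_0$ and is fixed by the Weyl group of the subsystem $D_4$ orthogonal to $\lambda$ and $\mu$.

Under this group, $\mathfrak h$ is the sum of a trivial plane and the irreducible reflection representation. So the invariants in $\operatorname{Sym}^2\mathfrak h$ have dimension $3+1$, and those in $V_0$ have dimension 3. This proves the first assertion of the theorem.

We now apply Lemma 4 to $(V,m)$. Hypothesis (ii) holds because the weights of $\operatorname{End}V$ have square length at most 16. For (i), let $\varphi$ be an automorphism of $V\otimes C$ preserving weight spaces. It acts on each long weight space by a unit $c_\gamma$. By Step 1, it fixes $V_0$ pointwise, and
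$$c_\gamma c_{-\gamma}=1. \tag{9}$$

**Step 3: $\varphi$ is a scalar on each $V_\alpha$.** Let $\gamma,\gamma'$ be long vectors whose sum is a root $\alpha$. Then $(\gamma,\gamma')=-3$. By (W2), after possibly exchanging them, $\gamma=\lambda-\mu$ and $\gamma'=\mu-\lambda'$. We have
$$m(e_{\lambda\mu},e_{\mu\lambda'})=\operatorname{pr}(xe_{\lambda\lambda'}\pm ze'),\qquad m(e_{\mu\lambda'},e_{\lambda\mu})=\operatorname{pr}(ye_{\lambda\lambda'}\pm ze'),$$
where $e'=e_{-\mu-\lambda',\,-\lambda-\mu}\ne e_{\lambda\lambda'}$. The kernel of $\operatorname{pr}$ in weight $\alpha$ is spanned by $X_\alpha$, which has six nonzero entries. So at least one of these two products is nonzero. On it, $\varphi$ acts by $c_\gamma c_{\gamma'}$.

Every root has such a decomposition. Write it as a sum of roots $\alpha_1+\alpha_2$, and use $\alpha_1+\delta$ and $\alpha_2-\delta$ for a root $\delta$ orthogonal to both.

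The lines spanned by these nonzero products are permuted by the Weyl group $S_6$ of $\alpha^\perp$. This group acts on $V_\alpha\cong\mathfrak h_\alpha$ by its irreducible five-dimensional reflection representation, so the lines span $V_\alpha$. The operators preserving each line therefore form a diagonalisable algebra $k^r$. Its $r$ common eigenspaces are permuted transitively by $S_6$, so $r$ divides 5. As $S_6$ has no subgroup of index 5, we get $r=1$.

Preserving a line is a linear condition, so this conclusion extends to $C$. Thus $\varphi$ acts on $V_\alpha\otimes C$ by a unit $c_\alpha$, and
$$c_{\gamma+\gamma'}=c_\gamma c_{\gamma'}\qquad(\gamma,\gamma'\text{ long},\ \gamma+\gamma'\text{ a root}). \tag{10}$$

**Step 4: orthogonal roots.** Let $\alpha\perp\beta$ be roots, with $\alpha+\beta=\lambda-\mu$. We show that $m(V_\alpha,V_\beta)\ne0$. For $a=JX_\alpha\in V_\alpha$ and $b=J'X_\beta\in V_\beta$ we have
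$$ab=\lambda(J)\mu(J')X_\alpha X_\beta,\qquad ba=\lambda(J')\mu(J)X_\alpha X_\beta .$$
The vectors $\alpha,\beta,\lambda+\mu$ are mutually orthogonal and non-isotropic. So $\lambda$ and $\mu$ are linearly independent on $\mathfrak h_\alpha$ and on $\mathfrak h_\beta$. This settles the case $z=0$.

If $z\ne0$, take $J=J'=H_\delta$ for a root $\delta\perp\alpha,\beta$. Then $(\mu,\delta)=0$, since otherwise one of $\mu\pm\delta$ would be a second weight having inner product $-2$ with $\lambda-\mu$. So $ab=ba=0$, and (7) gives $m(a,b)=-2zX_\alpha X_\beta\ne0$. In both cases,
$$c_{\alpha+\beta}=c_\alpha c_\beta\qquad(\alpha\perp\beta). \tag{11}$$

**Step 5: $c$ is a character of $Q$.** Put $n_\alpha=c_\alpha c_{-\alpha}$. Let $\alpha,\beta,\alpha+\beta$ be roots, and choose a root $\delta\perp\alpha,\beta$. By (10) and (11),
$$c_{\alpha+\beta}=c_{\alpha+\delta}\,c_{\beta-\delta}=c_\alpha c_\beta n_\delta .$$
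Applying the same formula to the pair $(\alpha+\beta,-\alpha)$ gives $n_\alpha n_\delta^2=1$. But (9) and (11) give $n_\alpha n_\delta=1$. So $n_\delta=1$. By (W6) and (11), $\varphi\in\bar T(C)$. This proves (i).

**Step 6: components.** By Lemma 4, $\mathbf{Aut}(V,m)$ is smooth with identity component $\bar G$. Any further automorphism can be modified by $\bar G(k)$ so that it induces $\vartheta$. By Schur's lemma, it is then $a\mapsto ca^\top$ for some $c\in k^\times$.

Since $m(a^\top,b^\top)=m(b,a)^\top$, this map is an automorphism exactly when $m(a,b)=c\,m(b,a)$ for all $a,b$. That happens exactly when $c=1$ and $m$ is commutative, or $c=-1$ and $m$ is anticommutative.

In the first case, the natural action of $\Gamma$ gives $\Gamma\cong\mathbf{Aut}(V,m)$. In the second, the same holds for this action multiplied by the sign character of $\Gamma/\bar G$. In all other cases $\mathbf{Aut}(V,m)=\bar G$. These actions descend to every form of the group. ∎
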